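\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\CS{\mathcal{S}}
\def\CT{\mathcal{T}}
\def\CD{\mathcal{D}}
\def\a{\alpha}
\def\veps{\varepsilon}
\def\vphi{\varphi}
\def\eqd{\stackrel{d}{=}}

\begin{document}

\title[Optimal Wasserstein rates for Kac-like equations]{Optimal rates of convergence in Wasserstein metrics for Kac-like kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one-dimensional Kac-like kinetic equations whose solutions relax to a scale mixture of non-degenerate $\a$-stable laws. For every $\a\in(0,2]$ and $p>\max\{1,\a\}$ we determine the optimal exponential rate in the Wasserstein distance of order $p$, over all admissible initial data at finite distance from equilibrium. When both tails of the stable law are heavy, the relevant moment of the collision coefficients has order $r=1+\a(1-1/p)$, not $p$. This gives faster rates under a weaker hypothesis, and the rates need not deteriorate as $p$ grows. We also find the optimal rate for Gaussian and totally skewed limits. The rate is explicit except when $\a<1$, both tails are heavy and a collision coefficient can vanish. In that case we characterize it through the equilibrium density and show that a further exponent can appear.
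\end{abstract}

\maketitle

\section{Introduction}

We study how fast the solution of
\begin{equation}\label{eq}
\partial_t\mu_t+\mu_t=Q^+(\mu_t,\mu_t),\qquad \mu_0=\bar\mu_0,
\end{equation}
approaches equilibrium. Here $\mu_t$ is a probability measure on $\R$, $(L,R)$ is a given pair of non-negative random variables, and $Q^+(\mu,\mu)$ is the law of $LX_1+RX_2$, where $X_1,X_2$ have law $\mu$ and $X_1,X_2,(L,R)$ are independent. Equations of this form generalize the Kac model \cite{Kac} and its inelastic version \cite{PT}; see \cite{BLM,BCG}. Put
\[
\CS(z)=\E[L^z+R^z]-1,\qquad \vphi(z)=\CS(z)/z .
\]
Suppose that $\CS$ vanishes at some $\a\in(0,2]$ and takes a negative value to the right of $\a$. Bassetti, Ladelli and Matthes \cite{BLM} proved that, for suitably centered data in the domain of normal attraction of an $\a$-stable law, $\mu_t$ converges to a scale mixture $\mu_\infty$ of that law.

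Rates in the Wasserstein distance $d_p$ were obtained for $p\le2$ in \cite{BL,BLM}, and for the Kac model in \cite{GR}. The closest earlier work is that of Bassetti and Perversi \cite{BP}, who treated every order. Assuming $\CS(p)<0$ and $d_p(\bar\mu_0,\mu_\infty)<\infty$, they bounded $d_p(\mu_t,\mu_\infty)$ by $Ce^{\rho t}$, with a factor $t$ in borderline cases, where
\begin{equation}\label{old}
\rho=\begin{cases}
\max\{\vphi(p),\vphi(1)\}&\text{if }\a<1<p,\\
\max\{\vphi(p),\vphi(2)\}&\text{if }1\le\a<2<p,\\
\max\{\vphi(p),\vphi(2+\veps_p)/(3p)\}&\text{if }\a=2<p,
\end{cases}
\end{equation}
and $\veps_p\in(0,1]$ is such that $p-\veps_p$ is an integer. For $1\le\a<p\le2$ the known exponent is $\vphi(p)$. Other metrics are studied in \cite{BL2,BLR}, and the optimal total variation rate for the Kac model is found in \cite{DGR}. We know of no earlier determination of the optimal Wasserstein rate for \eqref{eq}.

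Let $r=1+\a(1-1/p)$ and $m=\lfloor\a\rfloor+1$. Theorems \ref{thmL}, \ref{thmH} and \ref{thmO} give the following answer.

\smallskip
{\it If both tails of the stable law are heavy, and either $\a\ge1$ or $LR>0$ almost surely, the optimal exponent is
\[
\max\{\CS(r),\CS(r\wedge m)\},
\]
and the hypothesis $\CS(p)<0$ can be replaced by $\CS(r)<0$. If the stable law is Gaussian or totally skewed, and $\CS(p)<0$, the optimal exponent is
\[
\max\{\vphi(p),\CS(r\wedge m)\}.
\]}

Under the hypothesis $\CS(p)<0$ one has $\CS(r)<\vphi(p)$. So, for two heavy tails and $1\le\a<2$, the known exponent is strictly improved for every $p>\a$ and every $(L,R)$. Moreover $r<1+\a$, so the new exponent can stay away from zero as $p\to\infty$, whereas $\vphi(p)\ge-1/p$. For $\a=2$ the optimal exponent is $\vphi(p)$. For totally skewed laws with $\a<1$, the exponent in \eqref{old} turns out to be optimal already.

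One would like the first formula to hold for $\a<1$ with no condition on the zeros of $L$ and $R$. This is false (Example \ref{ex3}), and Theorem \ref{thmZ} identifies the optimal exponent in that case. We do not treat limits without a stable component, nor the optimal power of $t$ in the borderline cases.

The proofs start, as in \cite{BLM,BP}, from the representation of $\mu_t$ by randomly weighted sums. We first prove Wasserstein bounds for fixed weights, using the summands already replaced by equilibrium variables to smooth the others. With two heavy tails, $d_p$ can be compared with a weighted norm of the difference of distribution functions. This lets us average over the weights in $L^1$ instead of $L^p$, which is why $\CS(r)$ replaces $\vphi(p)$.

Section \ref{s2} fixes the setting and Section \ref{s3} states the results. Sections \ref{s4} and \ref{s5} contain the estimates on weighted sums and on the weights. The theorems are proved in Sections \ref{s6}--\ref{s8}.

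\section{Preliminary results}\label{s2}

The following hypothesis is always in force. We use the convention $0^0=0$.

\smallskip
\noindent{\bf Assumption $(H_0)$.} {\it $L,R\ge0$, $\P\{L>0\}+\P\{R>0\}>1$, and there is $\a\in(0,2]$ such that $\CS(\a)=0$ and $\CS(z)<0$ for some $z>\a$.}
\smallskip

The function $\CS$ is not constant, hence it is strictly convex where finite. We fix a finite $p>\max\{1,\a\}$ and put
\[
p'=\frac p{p-1},\qquad r=1+\frac\a{p'}=\frac1p\,p+\frac1{p'}\,\a,\qquad m=\lfloor\a\rfloor+1 .
\]
Then $\max\{1,\a\}<r<\min\{p,1+\a\}$, and
\begin{equation}\label{rp}
\CS(r)<\vphi(p)\qquad\text{whenever }\CS(p)<\infty .
\end{equation}
Positive constants $c,C$ may depend on $p$ and on the laws involved, but never on $t$ or on the weights. The symbol $\|\cdot\|_p$ is the norm of $L^p(\P)$ for random variables and of $L^p(\R)$ for functions.

\subsection{Probabilistic representation}
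Start from one particle of weight $1$. At rate one, each particle is replaced by two particles, whose weights are its own multiplied by the components of a fresh copy of $(L,R)$. Let $\beta(t)=(\beta_j(t))_{j\le N_t}$ be the weights at time $t$. By \cite[Proposition 1]{BLM}, $\mu_t$ is the law of $\sum_j\beta_j(t)X_j$, where the $X_j$ are i.i.d.\ with law $\bar\mu_0$ and independent of the weights.

For a finite family $b=(b_j)$ of weights put
\[
B(z)=\sum_jb_j^z,\qquad s=B(\a)^{1/\a}.
\]
We write $B_t(z)$ and $s_t$ when $b=\beta(t)$. Null weights are discarded, and expressions containing a factor $B(z)$ are $0$ if all weights vanish. Since $N_t$ is geometric, \cite[Lemma 2]{BLM} gives, when $z>0$ and $\CS(z)<\infty$,
\begin{equation}\label{mom}
\E B_t(z)=e^{t\CS(z)},\qquad \sup_{t\le T}\E[N_t^nB_t(z)]<\infty\quad\text{for all }n,T.
\end{equation}
Conditioning on the first split gives, for $H\ge0$,
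\begin{equation}\label{first}
\E H(\beta(t))=e^{-t}H(1)+\int_0^te^{-(t-u)}\,\E H\big(L\beta'(u),R\beta''(u)\big)\,du,
\end{equation}
where $\beta',\beta''$ are copies of $\beta$, and $\beta',\beta'',(L,R)$ are independent.

The martingale $s_t^\a$ converges almost surely to a variable $M$ with
\begin{equation}\label{fix}
\E M=1,\qquad M\eqd L^\a M_1+R^\a M_2 .
\end{equation}
Here and below the $M_j$ are copies of $M$, independent of each other and of everything else. If $\CS(p)<0$, then $\E M^{p/\a}<\infty$. See \cite[Section 2]{BP} for these facts.

\subsection{Stable laws and steady states}
Fix a non-degenerate strictly $\a$-stable variable $S$, with density $g$. For $\a=1$ this is a Cauchy variable with arbitrary position parameter. Put $c^\pm=\lim_{x\to\infty}x^\a\P\{\pm S>x\}$. We speak of the \emph{heavy case} if $c^+c^->0$, and of the \emph{light case} otherwise. Thus $\a=1$ is always heavy and $\a=2$ is always light.

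We use the following classical properties \cite[Chapter 2]{Zol}. The density $g$ and all its derivatives are bounded. In the heavy case
\begin{equation}\label{gH}
c(1+|x|)^{-1-\a}\le g(x)\le C(1+|x|)^{-1-\a},\qquad |g'|\le Cg .
\end{equation}
If $1<\a<2$ and $c^-=0$, then $g>0$ and, as $x\to+\infty$,
\begin{equation}\label{gL}
g(x)\sim\a c^+x^{-1-\a},\qquad \log g(-x)\sim-cx^{\a/(\a-1)} .
\end{equation}
Whenever $c^-=0$, the negative part of $S$ has moments of every order.

The steady state $\mu_\infty$ is the law of $V=M^{1/\a}S$, with independent factors. If the $V_j$ are independent copies of $V$, then
\begin{equation}\label{sigma}
\sum_jb_jV_j\eqd\sigma S,\qquad \sigma^\a=\sum_jb_j^\a M_j,
\end{equation}
and $\sum_j\beta_j(t)V_j$ has law $\mu_\infty$ for every $t$.

\subsection{The class of initial data}
We write $F_\nu$ for the distribution function of $\nu$, and $F_t,F_\infty$ for those of $\mu_t,\mu_\infty$. The distance $d_p(\nu,\nu')$ is the minimum of $\|Y-Y'\|_p$ over all couplings of $\nu$ and $\nu'$. It equals the $L^p(0,1)$ distance between the quantile functions. We also write $d_p(Y,Y')$ for the distance between the laws of $Y$ and $Y'$. Recall that $d_p^p$ is jointly convex and weakly lower semicontinuous, and that adding the same independent variable to $Y$ and $Y'$ does not increase $d_p$.

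Let $\CD_p$ be the set of laws $\bar\mu_0$ such that
\begin{itemize}
\item $d_p(\bar\mu_0,\mu_\infty)<\infty$;
\item $\int_\R(F_0-F_\infty)\,dx=0$ if $\a\ge1$;
\item $\bar\mu_0$ and $\mu_\infty$ have the same variance if $\a=2$.
\end{itemize}
These are the initial data admitted in \cite{BP} whose limit is $\mu_\infty$. Indeed, such a datum is the law of $X=V+D$ with $D\in L^p$, so that $x^\a\P\{\pm X>x\}\to c^\pm$. The second condition says that $\E D=0$. For $\a=1$, it means that the principal value of the mean of $X$ is the position parameter of $S$. To see this, note that $\int_{-n}^n(F_\infty-F_0)$ is the difference of the means of $X$ and $V$ truncated at $\pm n$, and that the truncated mean of $V$ tends to that parameter because $\E M=1$.

Through the quantile functions, $(\CD_p,d_p)$ is isometric to a closed subset of $L^p(0,1)$. It is therefore complete.

\section{Optimal rates of convergence}\label{s3}

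Put
\begin{equation}\label{rho}
\rho_0=\begin{cases}\vphi(p)&\text{in the light case},\\ \CS(r)&\text{in the heavy case},\end{cases}
\qquad\qquad \rho=\max\{\rho_0,\CS(r\wedge m)\}.
\end{equation}
If $\rho_0<0$, then $\rho<0$ by convexity. If $r\le m$, and in particular if $\a=1$ or $\a=2$, then $\rho=\rho_0$.

\subsection{Upper bounds}

\begin{theorem}[Light case]\label{thmL}
Assume that $c^+c^-=0$ and $\CS(p)<0$. For every $\bar\mu_0\in\CD_p$ and $t\ge0$,
\[
d_p(\mu_t,\mu_\infty)\le\begin{cases}C(1+t)e^{\rho t}&\text{if $r>m$ and $\CS(m)=\vphi(p)$},\\ Ce^{\rho t}&\text{otherwise}.\end{cases}
\]
\end{theorem}

\begin{theorem}[Heavy case]\label{thmH}
Assume that $c^+c^->0$ and $\CS(r)<0$, and that either $\a\ge1$ or $\P\{LR>0\}=1$. For every $\bar\mu_0\in\CD_p$ and $t\ge0$,
\[
d_p(\mu_t,\mu_\infty)\le\begin{cases}C(1+t)^2e^{\rho t}&\text{if $r\ge m$ and $\CS(m)=\CS(r)$},\\ Ce^{\rho t}&\text{otherwise}.\end{cases}
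\]
\end{theorem}

In Theorem \ref{thmH}, $\CS(p)$ may be positive or infinite.

\subsection{Optimality}

\begin{theorem}\label{thmO}
Assume that $\CS(p)<0$ in the light case, and that $\CS(r)<\infty$ in the heavy case. For every positive function $\veps(t)$ tending to $0$ as $t\to\infty$, there is $\bar\mu_0\in\CD_p$ such that
\[
\limsup_{t\to\infty}\frac{d_p(\mu_t,\mu_\infty)}{\veps(t)e^{\rho t}}=+\infty .
\]
\end{theorem}

So the exponent is always optimal in Theorems \ref{thmL} and \ref{thmH}. Outside the borderline cases, the bounds cannot be improved by any factor tending to zero. In the heavy case with $0\le\CS(r)<\infty$, no rate of convergence is valid on the whole of $\CD_p$.

\begin{example}
Let $L=1-R$ be uniform on $(0,1)$, so that $\a=1$, $\CS(z)=(1-z)/(1+z)$ and $\mu_\infty$ is a Cauchy law. The optimal exponent is $-(p-1)/(3p-1)$ for every $p>1$. It equals $-1/4$ for $p=3$ and tends to $-1/3$ as $p\to\infty$. The exponent \eqref{old} equals $-1/6$ for $p=3$ and tends to $0$.
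\end{example}

\begin{example}
Let $(L,R)=(|\cos\theta|,|\sin\theta|)$ with $\theta$ uniform on $(0,2\pi)$, so that $\a=2$. For $p=4$ the optimal exponent is $-1/16$, while \eqref{old} gives about $-0.0042$.
\end{example}

\subsection{The remaining case}
Put $q=\P\{M=0\}<1$, and define a measure $\Lambda$ on $(0,\infty)$ by
\[
\int\phi\,d\Lambda=\E\big[\phi(L)\I_{\{L>0\}}(\I_{\{R=0\}}+q\I_{\{R>0\}})+\phi(R)\I_{\{R>0\}}(\I_{\{L=0\}}+q\I_{\{L>0\}})\big].
\]
It describes the splits in which only one branch contributes to $M$. Put
\[
\CT(z)=\int x^z\Lambda(dx)-1\quad(z\in\R),\qquad a=\max\{u\in[0,1]:\CT(-u)\le0\}.
\]
The maximum exists by Fatou's lemma, since $\CT(0)<0$ (Lemma \ref{lemT}). Let
\[
f(x)=\E\big[M^{-1/\a}g(xM^{-1/\a});\,M>0\big]
\]
be the density of $\mu_\infty$ on $\R\setminus\{0\}$.

\begin{theorem}\label{thmZ}
Assume that $\a<1$, $c^+c^->0$ and $\CS(r)<0$. Put
\[
\rho^*=\sup_{\bar\mu_0\in\CD_p}\limsup_{t\to\infty}\frac1t\log d_p(\mu_t,\mu_\infty),\qquad
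\Theta(t)=\E\big[B_t(1)\,(s_tf(s_t))^{-1/p'}\big].
\]
Then $d_p(\mu_t,\mu_\infty)\le C\Theta(t)$ for every $\bar\mu_0\in\CD_p$, and
\[
\rho^*=\limsup_{t\to\infty}\frac1t\log\Theta(t),\qquad \rho\le\rho^*\le\max\{\rho,\CT(1-a/p')\}<0 .
\]
\end{theorem}

By convexity $\CT(1-a/p')\le\CT(p)/p\le\vphi(p)$, so the explicit upper bound is never worse than \eqref{old}. It can be attained while exceeding $\rho$.

\begin{example}\label{ex3}
Let $\a=1/4$ and $c^+c^->0$. Let $(L,R)$ equal $(\ell,0)$ or $(h,h)$ with probability $1/2$ each, where $\ell=3/5$ and $h^{1/4}=1-\ell^{1/4}/2$. For every $p\ge4$,
\[
\rho^*=\CT(1/p)=\tfrac12\ell^{1/p}-1>-0.56,\qquad\text{whereas}\qquad \rho=\CS(1)<-0.6 .
\]
This is verified in Section \ref{s8}.
\end{example}

\section{Wasserstein bounds for weighted sums}\label{s4}

In this section $\a<2$ and $\bar\mu_0\in\CD_p$. We let $(X,V)$ be an optimal coupling of $\bar\mu_0$ and $\mu_\infty$, and $D=X-V$. The triples $(X_j,V_j,D_j)$ are independent copies of $(X,V,D)$, independent of $S$. The weights are deterministic.

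\subsection{Comparison with weighted norms}
Part (ii) of the next lemma is a one-dimensional form of an inequality of Peyre \cite{Pey} and Ledoux (see \cite[Proposition 3]{LZ}).

\begin{lemma}\label{lemA}
{\rm(i)} Let $H_\theta(x)$, $0\le\theta\le1$, be distribution functions of class $C^1$ in $(\theta,x)$, with $\partial_xH_\theta>0$. The distance $d_p$ between the laws $H_0$ and $H_1$ is at most
\[
\int_0^1\big\|(\partial_xH_\theta)^{-1/p'}\partial_\theta H_\theta\big\|_p\,d\theta .
\]
{\rm(ii)} If $\nu'(dx)\ge h(x)\,dx$ with $h>0$ a.e., then $d_p(\nu,\nu')\le p\,\|h^{-1/p'}(F_\nu-F_{\nu'})\|_p$.
\end{lemma}

\begin{proof}
The quantile functions satisfy $\partial_\theta H_\theta^{-1}=-(\partial_\theta H_\theta/\partial_xH_\theta)\circ H_\theta^{-1}$. Minkowski's inequality in $L^p(0,1)$ gives (i).

For (ii), let $\gamma$ be a centered Gaussian density and $\Delta=F_\nu-F_{\nu'}$. Apply (i) to $H_\theta=(F_{\nu'}+\theta\Delta)*\gamma$. We have $\partial_xH_\theta\ge(1-\theta)h*\gamma$ and, by H\"older's inequality,
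\[
|\Delta*\gamma|^p(h*\gamma)^{1-p}\le(|\Delta|^ph^{1-p})*\gamma .
\]
Since $\int_0^1(1-\theta)^{-1/p'}d\theta=p$, the claim follows on letting the variance of $\gamma$ tend to $0$.
\end{proof}

For a bound in the opposite direction, put
\[
w(x)=(1+|x|)^{(1+\a)/p'},\qquad \|\Delta\|_*=\|w\Delta\|_p .
\]

\begin{lemma}\label{lemB}
Let $\nu'=\nu_1+\nu_2$ be a probability measure, where $0\le\nu_1(dx)\le K(1+|x|)^{-1-\a}dx$ and $\nu_2$ is a measure of mass $\eta$ on $[-1,1]$. If $d=d_p(\nu,\nu')$, then
\[
\|F_\nu-F_{\nu'}\|_*\le C(d+d^p+\eta),
\]
with $C$ depending only on $K,\a,p$.
\end{lemma}

\begin{proof}
Let $(Y+U,Y)$ be an optimal coupling of $(\nu,\nu')$. Enlarging the probability space, choose an event $A$ with $\P(\{Y\in\cdot\}\cap A)=\nu_2$. For $\psi\ge0$ with $\|\psi\|_{p'}\le1$,
\[
\int\psi w|F_\nu-F_{\nu'}|\,dx\le\E I,\qquad I=\int_{|x-Y|\le|U|}\psi(x) w(x)\,dx .
\]
If $|U|>(1+|Y|)/2$, then $1+|x|\le3|U|$ in the integral. H\"older's inequality gives $I\le C|U|^r\le C|U|^p$.

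If $|U|\le(1+|Y|)/2$, then $I\le C$ on $A$, and $I\le C|U|w(Y)\psi^*(Y)$ everywhere, where $\psi^*$ is the Hardy--Littlewood maximal function. Hence
\[
\E I\le Cd^p+C\eta+Cd\Big(\int(w\psi^*)^{p'}d\nu_1\Big)^{1/p'} .
\]
The last integral is at most $K\|\psi^*\|_{p'}^{p'}\le C$. The lemma follows by duality.
\end{proof}

\subsection{Sums with an independent stable term}

\begin{lemma}\label{lemC}
Consider the heavy case with $\a\ge1$. For every $b>0$,
\[
d_p(S+bX,S+bV)\le C_kb^k .
\]
Here $k=r\wedge2$ and $C_k=C$ if $r\ne2$. If $r=2$, then $k$ is any number in $(\a,2)$ and $C_k=C(2-k)^{-1/p'}$.
\end{lemma}

\begin{proof}
For $b\ge1$ use the bound $b\|D\|_p$. Let $b<1$ and $\Delta=F_0-F_\infty$. Since $f(x)\le C|x|^{-1-\a}$, Lemma \ref{lemB} gives $\|\Delta\|_*<\infty$. The density of $S+bV$ is at least $cw^{-p'}$, uniformly in $b$. By Lemma \ref{lemA}(ii), it suffices to bound $\|G\|_*$, where $G$ is the difference of the two distribution functions. As $\int\Delta=0$,
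\[
G(x)=b\int\Delta(y)\,[g(x-by)-g(x)]\,dy .
\]
Split the integral at $|y|=1/b$ and put $h(x)=|\Delta(x/b)|\I_{\{|x|>1\}}$. By \eqref{gH},
\[
|G|\le h*g+\|h\|_1\,g+Cb^2g\int_{|y|\le1/b}|y\Delta(y)|\,dy .
\]
A change of variables gives $\|h\|_*\le Cb^r\|\Delta\|_*$. Moreover $\|h\|_1\le C\|h\|_*$ and $\|g\|_*<\infty$. Since $w(x)\le C(w(y)+w(x-y))$, Young's inequality yields
\[
\|h*g\|_*\le C(\|h\|_*+\|h\|_1\|g\|_*)\le Cb^r .
\]
Finally, by H\"older's inequality,
\[
\int_{|y|\le1/b}|y\Delta(y)|\,dy\le\|\Delta\|_*\Big(\int_{|y|\le1/b}(1+|y|)^{p'(2-r)-1}dy\Big)^{1/p'} .
\]
This is at most $Cb^{r-2}$ if $r<2$, at most $C$ if $r>2$, and at most $C(2-k)^{-1/p'}b^{k-2}$ if $r=2$.
\end{proof}

In the light case the summands have to be treated together. We use a truncated exchangeable pair, following an idea of Bonis \cite{Bon} for Gaussian approximation.

\begin{lemma}\label{lemD}
Consider the light case with $1<\a<2$. Let $\a<k\le2$ and $k<r$. If $B(\a)\le K$, then
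\[
d_p\Big(S+\sum_jb_jX_j,\;S+\sum_jb_jV_j\Big)\le C\big(B(k)+B(p)^{1/p}\big),
\]
where $C$ may depend on $k$ and $K$.
\end{lemma}

\begin{proof}
Put $\Psi(x)=\sup_{|y-x|\le1}|g'(y)|/g(x)$. We first check that $\Psi(S)\in L^p$. Let $\veps>0$. Since all derivatives of $g$ are bounded, the Landau--Kolmogorov inequality on $[x-1,x+1]$ bounds $\sup|g'|$ on this interval by $C_\veps(\sup g)^{1-\veps}$. By \eqref{gL}, or its mirror image, $\sup g\le C_\veps g(x)^{1-\veps}$ on the same interval. So $\Psi\le C_\veps g^{-2\veps}$, and $\int g^{1-2\veps p}<\infty$ for small $\veps$.

For $\theta\in[0,1]$ put $Y_j=V_j+\theta D_j$ and $Z=S+\sum_jb_jY_j$. By Lemma \ref{lemA}(i), applied to the distribution functions of $Z$, it suffices to bound
\[
\Big\|\E\Big[\sum_jb_jD_j\,\Big|\,Z\Big]\Big\|_p
\]
uniformly in $\theta$. Let $(D_j',Y_j')$ be independent copies of $(D_j,Y_j)$, and put $\tilde D_j=D_j-D'_j$ and $h_j=b_j(Y_j'-Y_j)$. As $\E D=0$, we may replace $D_j$ by $\tilde D_j$ in the conditional expectation.

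Let $\phi$ be bounded. Exchanging $(D_j,Y_j)$ with its copy, and then changing variable in $S$, we get
\begin{align*}
\E[\tilde D_j\I_{\{|h_j|\le1\}}\phi(Z)]&=-\E[\tilde D_j\I_{\{|h_j|\le1\}}\phi(Z+h_j)]\\
&=-\E\Big[\tilde D_j\I_{\{|h_j|\le1\}}\frac{g(S-h_j)}{g(S)}\phi(Z)\Big].
\end{align*}
Thus $\tilde D_j\I_{\{|h_j|\le1\}}$ has the same conditional expectation given $Z$ as its product with $\frac12(1-g(S-h_j)/g(S))$. The norm to be estimated is therefore at most
\[
\Big\|\sum_jb_j\tilde D_j\I_{\{|h_j|>1\}}\Big\|_p+\|\Psi(S)\|_p\,\Big\|\sum_jb_j|\tilde D_jh_j|\I_{\{|h_j|\le1\}}\Big\|_p .
\]

The first sum has independent symmetric terms. If $p\le2$, its norm is at most $CB(p)^{1/p}$ by the von Bahr--Esseen inequality \cite{vBE}. If $p>2$, Rosenthal's inequality \cite{Ros} adds the square root of the variance. Since $\P\{|h_j|>1\}\le Cb_j^\a$, H\"older's inequality bounds the variance by
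\[
C\sum_jb_j^2\,b_j^{\a(1-2/p)}\le CB(p)^{2/p}B(\a)^{1-2/p}\le CB(p)^{2/p}.
\]

The second sum has independent non-negative terms, whose norms are at most $Cb_j$. Their means are at most
\[
b_j\|\tilde D_j\|_p\,\big\||h_j|^{k-1}\big\|_{p'}\le Cb_j^k,
\]
because $(k-1)p'<\a$. Rosenthal's inequality for non-negative variables bounds the norm of this sum by $C(B(k)+B(p)^{1/p})$.
\end{proof}

\subsection{Removing the stable term}
We need a lower tail bound for the scale $\sigma$ in \eqref{sigma}. Put $c_1=-\log\E e^{-M}>0$. Jensen's inequality gives $\E e^{-xM}\le e^{-c_1x}$ for $0\le x\le1$. Applying Markov's inequality to $\exp\{-(\sigma/\bar b)^\a\}$, we obtain, for a small $c>0$,
\begin{equation}\label{small}
\P\{\sigma<cs\}\le\exp\{-c(s/\bar b)^\a\}\qquad\text{whenever }\bar b\ge\max_jb_j .
\end{equation}

\begin{proposition}\label{propW}
Put $\delta(b)=d_p(\sum_jb_jX_j,\sum_jb_jV_j)$. If $\a<1$, take $k=1$ and $C_k=C$. If $\a\ge1$, take $k$ and $C_k$ as in Lemma \ref{lemC} in the heavy case, and $k$ as in Lemma \ref{lemD} in the light case. Then, for all positive weights,
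\[
\delta(b)\le\begin{cases}C_k\,B(k)s^{1-k}&\text{in the heavy case},\\ C\big(B(k)s^{1-k}+B(p)^{1/p}\big)&\text{in the light case}.\end{cases}
\]
\end{proposition}

\begin{proof}
For $\a<1$ this is Minkowski's inequality, so let $\a\ge1$. Put $\iota=0$ in the heavy case. In the light case put $\iota=1$ and $C_k=C$. If $B(\a)$ is bounded by a fixed constant, then
\begin{equation}\label{smooth}
d_p\Big(S+\sum_jb_jX_j,\;S+\sum_jb_jV_j\Big)\le C_kB(k)+C\iota B(p)^{1/p}.
\end{equation}
This is Lemma \ref{lemD} in the light case. In the heavy case it follows from Lemma \ref{lemC}, by replacing one summand at a time.

Order the weights as $b_1\ge\dots\ge b_n$, and put $\tau_i^\a=\sum_{j\ge i}b_j^\a$ and $\tau_{n+1}=0$. Let $j_0=1$. As long as $j_l\le n$, let $j_{l+1}$ be the first index $j$ with $\tau_j^\a\le\tau_{j_l}^\a/2$. Consider the block $J=\{j_l,\dots,e\}$, where $e=j_{l+1}-1$, and write $\tau=\tau_{j_l}\le2^{-l/\a}s$. Put
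\[
T=\sum_{j>e}b_jV_j,\qquad \delta_l=d_p\Big(T+\sum_{j\in J}b_jX_j,\;T+\sum_{j\in J}b_jV_j\Big).
\]
Replacing the blocks in turn, starting from the last, gives $\delta(b)\le\sum_l\delta_l$.

Write $T\eqd\sigma S$ as in \eqref{sigma}. We claim that
\begin{equation}\label{bad}
\P\{\sigma<c\tau\}\le C\exp\{-c(\tau/b_e)^\a\}.
\end{equation}
This is trivial if $b_e^\a>\tau^\a/4$. Otherwise $\tau_{e+1}^\a=\tau_e^\a-b_e^\a>\tau^\a/4$, and \eqref{small} applies with $\bar b=b_e$.

Now condition on $\sigma$. If $\sigma\ge c\tau$, then $\sigma S$ has the law of $c\tau S$ plus an independent variable, and we apply \eqref{smooth} to the weights $b_j/(c\tau)$, $j\in J$. If $\sigma<c\tau$, we use the bound
\[
\|D\|_p\sum_{j\in J}b_j\le\|D\|_p\,(\tau/b_e)^{k-1}\,\tau^{1-k}\sum_{j\in J}b_j^k .
\]
The factor $(\tau/b_e)^{k-1}$ is absorbed by the $p$-th root of \eqref{bad}. By convexity of $d_p^p$, and after enlarging the constants,
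\[
\delta_l\le C_k\tau^{1-k}\sum_{j\in J}b_j^k+C\iota\Big(\sum_{j\in J}b_j^p\Big)^{1/p}.
\]

Since the weights decrease, $\sum_{j\ge j_l}b_j^z\le(\tau/s)^\a B(z)$ for $z\ge\a$. Also $\a+1-k\ge\a+1-r=\a/p$. Hence
\[
\delta_l\le2^{-l/p}\big(C_kB(k)s^{1-k}+C\iota B(p)^{1/p}\big),
\]
and we sum over $l$.
\end{proof}

For equal weights and $p\le2$, the proposition gives the order $n^{1/p-1/\a}$ familiar from the stable central limit theorem in Mallows distance; compare \cite{JS}.

\section{Moments of the weights}\label{s5}

In this section $\CS(r)<\infty$. Put
\[
\Gamma_t(k,z)=\E[B_t(k)s_t^{z-k}].
\]

\begin{lemma}\label{lemG}
Let $1\le k\le r$. The following bounds hold with constants independent of $k$.

{\rm(i)} $\Gamma_t(r,r)=e^{t\CS(r)}$, and
\[
\Gamma_t(k,r)\le e^{t\CS(r)}+C\int_0^te^{(t-u)\CS(r)+u\CS(k)}du .
\]

{\rm(ii)} If $0<z\le1$ and $\lambda>\CT(z)$, then
\[
\Gamma_t(k,z)\le e^{\lambda t}+C\int_0^te^{(t-u)\lambda+u\CS(k)}du .
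\]
\end{lemma}

\begin{proof}
The functions involved are locally bounded in $t$ by \eqref{mom}. In view of \eqref{first} and Gronwall's lemma, it suffices to bound the expectation under the integral in \eqref{first} by
\[
(1+\lambda)\Gamma_u(k,z)+Ce^{u\CS(k)},
\]
where $z=r$ and $\lambda=\CS(r)$ for part (i). For the family $(L\beta'(u),R\beta''(u))$ we have, with the obvious notation,
\[
B(k)=L^kB'(k)+R^kB''(k),\qquad s^\a=(Ls')^\a+(Rs'')^\a .
\]

(i) Put $\gamma=r-k\in[0,\a]$. The required bound follows from $s^\gamma\le(Ls')^\gamma+(Rs'')^\gamma$, $\E(s')^\gamma\le1$ and $L^kR^\gamma+R^kL^\gamma\le L^r+R^r$.

(ii) For $\veps\in(0,1)$, distinguishing whether or not $Rs''\ge\veps L$, we get
\[
L^kB'(k)s^{z-k}\le\veps^{-r}L^zB'(k)+L^z\I_{\{Rs''<\veps L\}}B'(k)(s')^{z-k}.
\]
The indicator is independent of $\beta'$. Put $\underline s=\inf_us_u''$. Almost surely $\underline s>0$ exactly when $\lim_us''_u>0$, so $\P\{\underline s=0\}=q$. Hence, as $\veps\downarrow0$,
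\[
\sup_u\E[L^z;Rs_u''<\veps L]\le\E[L^z;R\underline s<\veps L]\longrightarrow\E[L^z(\I_{\{R=0\}}+q\I_{\{R>0\}})].
\]
Adding the symmetric term gives the limit $1+\CT(z)<1+\lambda$. It remains to fix $\veps$ small enough.
\end{proof}

The next lemma is the reason why no condition on the zeros of $L$ and $R$ is needed for $\a\ge1$.

\begin{lemma}\label{lemT}
One has $\CT(0)<0$. If $\a\ge1$, $0\le u\le1$ and $\CT(-u)\le0$, then
\[
\CT(1-u/p')<\CS(r).
\]
\end{lemma}

\begin{proof}
Let $\pi_i$ be the probability that exactly $i$ of $L,R$ are positive. By \eqref{fix}, $q=\pi_0+\pi_1q+\pi_2q^2$. As $q<1$, this gives $\pi_0=q\pi_2$. Put $\kappa=(1-q)\pi_2>0$. Then
\[
\CT(0)=\pi_1+2q\pi_2-1=-\kappa,\qquad \CS(z)-\CT(z)=2\kappa\,\E Y^z\quad(0<z\le r),
\]
where $Y$ is chosen uniformly from $L$ and $R$, conditionally on $LR>0$. Put $y=\E Y^\a$. Then $\CT(\a)=-2\kappa y$, and $\CS(r)-\CT(r)\ge2\kappa y^{r/\a}$ by Jensen's inequality.

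Let $z=1-u/p'$, so that $r-z=(\a+u)/p'$. By convexity, the slope of $\CT$ on $[z,r]$ is at least its slope on $[-u,\a]$ and at least its slope on $[0,\a]$. Using $\a+u\le2\a$, we obtain
\[
\CT(z)-\CT(r)\le\frac{2\kappa}{p'}\min\{y,(2y-1)_+\}.
\]
Now $1<r/\a<2$. If $y\ge1$, then $y\le y^{r/\a}$. If $y<1$, then $(2y-1)_+\le y^2\le y^{r/\a}$. In both cases $\CT(z)-\CT(r)<2\kappa y^{r/\a}\le\CS(r)-\CT(r)$.
\end{proof}

The last estimate rests on the elementary inequality used in the inductive arguments of \cite{BP,FJ}.

\begin{lemma}\label{lemP}
Let $\CS(p)<\infty$, $1\le k\le r$ and $\Phi_t=B_t(k)s_t^{1-k}$. Then
\[
\|\Phi_t\|_p\le e^{t\vphi(p)}+C\int_0^te^{(t-u)\vphi(p)}\,\Gamma_u(k,1)\,du .
\]
\end{lemma}

\begin{proof}
As $\Phi_t\le B_t(1)$, the function $y(t)=\E\Phi_t^p$ is locally bounded by \eqref{mom}. At the first split we have $\Phi\le L\Phi'+R\Phi''$. The inequality
\[
(x_1+x_2)^p\le x_1^p+x_2^p+C(x_1^{p-1}x_2+x_1x_2^{p-1})
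\]
and \eqref{first} give $y\le U$, where
\[
U(t)=e^{-t}+\int_0^te^{-(t-u)}\big[(1+\CS(p))y(u)+Cy(u)^{1/p'}\Gamma_u(k,1)\big]du .
\]
Almost everywhere, $U'\le\CS(p)U+CU^{1/p'}\Gamma_t(k,1)$. Hence $(U^{1/p})'\le\vphi(p)U^{1/p}+C\Gamma_t(k,1)$, and we integrate.
\end{proof}

\section{Proofs of Theorems \ref{thmL} and \ref{thmH}}\label{s6}

\begin{proof}[Proof of Theorem \ref{thmL}]
Define $\delta(b)$ as in Proposition \ref{propW}, also when $\a=2$. By convexity,
\[
d_p(\mu_t,\mu_\infty)\le\|\delta(\beta(t))\|_p .
\]

Let $\a=2$. We use a theorem of Sakhanenko \cite{Sak}: if $p>2$, the $\xi_j$ are independent and centered, and $Z$ is a centered Gaussian variable with the variance of $\sum_j\xi_j$, then
\[
d_p^p\Big(\sum_j\xi_j,Z\Big)\le C_p\sum_j\E|\xi_j|^p .
\]
The variables $X$ and $V$ are centered, have the same variance and belong to $L^p$. Applying the theorem to both sums gives $\delta(b)^p\le CB(p)$. The conclusion follows from \eqref{mom}.

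Let $\a<2$. If $r>m$, take $k=m$. If $r\le m$, then $\a>1$, and by \eqref{rp} we can take $k\in(\a,r)$ with $\CS(k)<\vphi(p)$. Proposition \ref{propW} and Lemma \ref{lemP} give
\begin{equation}\label{light}
d_p(\mu_t,\mu_\infty)\le Ce^{t\vphi(p)}+C\int_0^te^{(t-u)\vphi(p)}\,\Gamma_u(k,1)\,du .
\end{equation}
If $\a<1$, then $k=1$ and $\Gamma_u(1,1)=e^{u\CS(1)}$. If $\a>1$, Lemma \ref{lemT} gives $\CT(1)<\CS(r)$, so Lemma \ref{lemG}(ii) applies with $z=1$ and $\lambda=\CS(r)<\vphi(p)$. In both cases:
\begin{itemize}
\item if $\CS(k)<\vphi(p)$, then $\Gamma_u(k,1)\le Ce^{\lambda'u}$ for some $\lambda'<\vphi(p)$;
\item if $\CS(k)\ge\vphi(p)$, then $\Gamma_u(k,1)\le Ce^{u\CS(k)}$.
\end{itemize}
Inserting these bounds in \eqref{light} proves the theorem.
\end{proof}

We turn to the heavy case. By \eqref{gH} and the definition of $f$,
\begin{equation}\label{freg}
f(yx)\ge cf(y)(1+|x|)^{-1-\a},\qquad yf(y)\le C\qquad(y>0,\ x\ne0).
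\end{equation}

\begin{lemma}\label{lemF}
Let $0<u\le1$, and suppose that $u=1$ or $\CT(-u)>0$. Then $yf(y)\ge c\min\{y^u,y^{-\a}\}$ for every $y>0$.
\end{lemma}

\begin{proof}
By \eqref{freg}, $f(y)\ge c(1+y)^{-1-\a}$. This settles the cases $u=1$ and $y\ge1$.

Suppose that $\CT(-u)>0$. Restricting \eqref{fix} to the event that exactly one of its two terms is positive gives
\[
f(y)\ge\int x^{-1}f(y/x)\,\Lambda(dx).
\]
Let $\Lambda'$ be the restriction of $\Lambda$ to $[\veps,1/\veps]$, with $\veps$ so small that $\int x^{-u}\Lambda'(dx)>1$. The mass of $\Lambda'$ is less than $1$, so there is $v\in(0,u)$ such that $x^{-v}\Lambda'(dx)$ is a probability measure. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with this law. Convexity of $z\mapsto\int x^{-z}\Lambda'(dx)$ gives $\E\log\xi_1<0$.

The function $H(y)=y^{1-v}f(y)$ satisfies $H(y)\ge\E H(y/\xi_1)$. For $y<1$, the sequence $y/(\xi_1\cdots\xi_n)$ almost surely enters $[1,\infty)$, and first does so at a point of $[1,1/\veps]$. Optional stopping gives $H(y)\ge\inf_{[1,1/\veps]}H>0$. Thus $yf(y)\ge cy^v\ge cy^u$.
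\end{proof}

\begin{proposition}\label{propH}
Consider the heavy case with $\bar\mu_0\in\CD_p$. Take $k,C_k$ as in Proposition \ref{propW} and $u$ as in Lemma \ref{lemF}. Then
\begin{align*}
d_p(\mu_t,\mu_\infty)&\le CC_k\,\E\big[B_t(k)s_t^{1-k}(s_tf(s_t))^{-1/p'}\big]\\
&\le CC_k\big(\Gamma_t(k,1-u/p')+\Gamma_t(k,r)\big).
\end{align*}
\end{proposition}

\begin{proof}
For fixed weights, let $\Delta_b$ be the difference of the distribution functions of $\sum_jb_jX_j$ and $\sum_jb_jV_j$. We first show that
\begin{equation}\label{norm}
\|\Delta_b(s\,\cdot)\|_*\le CC_kB(k)s^{-k}.
\end{equation}
By homogeneity we may assume $s=1$. Write $\sum_jb_jV_j\eqd\sigma S$, where $\E\sigma^\a=1$. Let $\nu_2$ be the law of $\sigma S$ restricted to the event $\{\sigma<c,\ |\sigma S|\le1\}$, with $c$ as in \eqref{small}, and let $\nu_1$ be the rest. By \eqref{gH}, the density of $\nu_1$ is at most $C$ on $[-1,1]$ and at most $C|x|^{-1-\a}\E\sigma^\a$ elsewhere. By \eqref{small}, the mass of $\nu_2$ is at most $C\max_jb_j^k\le CB(k)$.

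Proposition \ref{propW} gives $\delta(b)\le C_kB(k)$. Used with one fixed admissible $k$, it also gives $\delta(b)\le C$, since then $B(k)\le1$. So $\delta(b)^p\le C\delta(b)$, and Lemma \ref{lemB} proves \eqref{norm}.

For general $s$, a change of variables and \eqref{freg} give
\[
\|f^{-1/p'}\Delta_b\|_p\le Cs^{1/p}f(s)^{-1/p'}\|\Delta_b(s\,\cdot)\|_*\le CC_kB(k)s^{1-k}(sf(s))^{-1/p'} .
\]
Now $F_t-F_\infty=\E\Delta_{\beta(t)}$. By Lemma \ref{lemA}(ii) and Minkowski's inequality,
\[
d_p(\mu_t,\mu_\infty)\le p\,\E\|f^{-1/p'}\Delta_{\beta(t)}\|_p .
\]
This proves the first bound. The second follows from Lemma \ref{lemF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
We have $\CT(1-a/p')<\CS(r)$. For $\a\ge1$ this is Lemma \ref{lemT}. If $\P\{LR>0\}=1$, then $q=0$, $\Lambda=0$ and $\CT\equiv-1$.

Take $u=1$ if $a=1$, and $u$ slightly larger than $a$ otherwise. Then Lemma \ref{lemF} applies. By continuity, we can choose $\lambda$ with $\CT(1-u/p')<\lambda<\CS(r)$.

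If $r\ne2$, apply Proposition \ref{propH} with $k=r\wedge m$. Lemma \ref{lemG} gives $\Gamma_t(k,1-u/p')\le Ce^{\rho t}$ and $\Gamma_t(k,r)\le Ce^{\rho t}$. The second bound needs an extra factor $1+t$ only when $k<r$ and $\CS(k)=\CS(r)$.

If $r=2$, then $m=2$. For given $t$, take $k=2-(2-\a)/(2+t)$. Then $C_k\le C(1+t)^{1/p'}$, and convexity gives $\CS(k)\le\CS(2)+C/(1+t)$. By Lemma \ref{lemG}, both terms in Proposition \ref{propH} are at most $C(1+t)e^{t\CS(2)}$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmO}}\label{s7}

Write $P_t\nu$ for the solution of \eqref{eq} at time $t$ with initial datum $\nu$.

\begin{lemma}\label{lemO}
Under the assumptions of Theorem \ref{thmO}, let $\nu\in\CD_p$, $\delta>0$ and $t\ge0$. Put
\[
K=\sup\{d_p(P_t\nu',\mu_\infty):\ \nu'\in\CD_p,\ d_p(\nu',\nu)<3\delta\}.
\]
Then $K\ge\frac16\delta e^{\rho_0t}$.
\end{lemma}

\begin{proof}
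Assume that $K<\infty$ and let $X$ have law $\nu$. We construct perturbations $\tilde X$ of $X$, depending on a parameter $n\to\infty$. With i.i.d.\ copies of $(X,\tilde X)$ and $\beta_j=\beta_j(t)$, put $W=\sum_j\beta_jX_j$ and $\tilde W=\sum_j\beta_j\tilde X_j$.

\emph{Light case.} By reflection we may suppose that $c^-=0$. Then $V_-\in L^p$. Let $U$ be independent of $X$, equal to $-n$ with probability $(\delta/n)^p$ and to $0$ otherwise. Put
\[
\tilde X=\lambda_n(X+U-\E U),
\]
where $\lambda_n=1$ if $\a<2$, and $\lambda_n>0$ restores the variance of $X$ if $\a=2$. Then $\E U\to0$, $\lambda_n\to1$ and $\|\tilde X-X\|_p\to\delta$. The law of $\tilde X$ belongs to $\CD_p$, so for large $n$
\[
K\ge\|(\tilde W+\sqrt n)_-\|_p-\|(V+\sqrt n)_-\|_p .
\]
The last norm tends to $0$. Condition on the weights and on the $X_j$. The event that $U_j$ is the only non-zero $U_i$ has probability asymptotic to $(\delta/n)^p$, and on this event $\tilde W/n\to-\beta_j$. Fatou's lemma gives $K^p\ge\delta^p\E B_t(p)=\delta^pe^{t\CS(p)}$.

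\emph{Heavy case.} Put $\ell_n=\E(X_+\wedge n)^\a$, so that $\ell_n\sim\a c^+\log n$, and define
\[
U=\delta\,\ell_n^{-1/p}(X_+\wedge n)^{\a/p},\qquad \tilde X=X+U-\E U .
\]
Then $\|\tilde X-X\|_p\le2\delta$, and the law of $\tilde X$ belongs to $\CD_p$. Let $\psi(x)=(x_+\wedge n)^{\a/p'}$, and let $\phi$ be a primitive of $\psi$. The function $\phi$ is convex and Lipschitz. The quantity
\[
A_n=\E[\phi(\tilde W)-\phi(W)]
\]
is the same for every coupling of $\tilde W$ and $W$ with integrable difference, because it is the integral of $\psi$ against the difference of the two distribution functions.

With an optimal coupling, convexity gives $A_n\le2K\|\psi(\tilde W)\|_{p'}$. For large $n$,
\[
\|\psi(\tilde W)\|_{p'}^{p'}=\E(\tilde W_+\wedge n)^\a\le2\E(V_+\wedge n)^\a+2K^\a\le3\ell_n .
\]
Hence $A_n\le6K\ell_n^{1/p'}$.

With the original coupling, convexity gives
\[
A_n\ge\E\sum_j\beta_jU_j\psi(W)-\E U\cdot\E\big[B_t(1)|W|^{\a/p'}\big].
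\]
The subtracted term is bounded in $n$. Indeed $\E U\le\delta$, and the other expectation is finite by \eqref{mom} with $z=r$, since $\E|X|^{\a/p'}<\infty$.

Fix $b>0$, $y\in\R$ and $\veps\in(0,1)$. For a large constant $x_0$ we have $(bX+y)\wedge n\ge(1-\veps)bX$ on $\{x_0\le X\le n/x_0\}$. Also $\E[X^\a;x_0\le X\le n/x_0]\sim\ell_n$. Therefore
\[
\liminf_{n\to\infty}\ell_n^{-1/p'}\E[U\psi(bX+y)]\ge\delta b^{\a/p'} .
\]
Apply this to the $j$-th term, conditionally on the weights and on the other $X_i$. Fatou's lemma gives $\liminf\ell_n^{-1/p'}A_n\ge\delta\,\E B_t(r)$. Thus $6K\ge\delta e^{t\CS(r)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmO}]
Suppose first that $\rho=\rho_0$. Consider the sets
\[
\mathcal E_n=\{\nu\in\CD_p:\ d_p(P_t\nu,\mu_\infty)\le n\veps(t)e^{\rho t}\text{ for all }t\ge n\}.
\]
They are closed, because $P_t$ is weakly continuous and $d_p$ is weakly lower semicontinuous. By Lemma \ref{lemO}, none of them contains a ball. By Baire's theorem they do not cover $\CD_p$, and any datum outside their union has the required property.

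Suppose now that $\rho>\rho_0$. Then $m<r$ and $\rho=\CS(m)>\CS(r)$. We exhibit a datum with $d_1(\mu_t,\mu_\infty)\ge ce^{\rho t}$, which suffices since $d_p\ge d_1$. Write $\sum_j\beta_j(t)V_j\eqd\sigma_tS$ conditionally on the weights, as in \eqref{sigma}.

If $m=1$, let $\bar\mu_0$ be the law of $V+1$. Then $\mu_t$ is the law of $\sigma_tS+B_t(1)$, and $d_1(\mu_t,\mu_\infty)=\E B_t(1)=e^{t\CS(1)}$.

If $m=2$, then $1<\a<2$. Let $\bar\mu_0$ be the law of $V+Z$, with $Z$ an independent standard Gaussian variable. Write $B=B_t(2)\le s_t^2$. Then $\mu_t$ is the law of $\sigma_tS+\sqrt BZ$. By the symmetry of $Z$,
\[
d_1(\mu_t,\mu_\infty)\ge\E|\sigma_tS+\sqrt BZ|-\E|\sigma_tS|=\E\big(\sqrt B|Z|-\sigma_t|S|\big)_+ .
\]
Given the weights, the event $\{|Z|\ge1,\ \sigma_t\le2s_t,\ |S|\le\sqrt B/(4s_t)\}$ has probability at least $c\sqrt B/s_t$. Hence $d_1(\mu_t,\mu_\infty)\ge c\,\Gamma_t(2,1)$. With $\theta=(r-2)/(r-1)$, H\"older's inequality gives
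\[
e^{t\CS(2)}=\Gamma_t(2,2)\le\Gamma_t(2,1)^\theta\,\Gamma_t(2,r)^{1-\theta}.
\]
By Lemma \ref{lemG}(i), $\Gamma_t(2,r)\le Ce^{t\CS(2)}$. So $\Gamma_t(2,1)\ge ce^{t\CS(2)}$.
\end{proof}

\section{Proofs of Theorem \ref{thmZ} and Example \ref{ex3}}\label{s8}

\begin{proof}[Proof of Theorem \ref{thmZ}]
Proposition \ref{propH} with $k=1$ gives
\[
d_p(\mu_t,\mu_\infty)\le C\Theta(t)\le C\big(\Gamma_t(1,1-u/p')+\Gamma_t(1,r)\big).
\]
Take $u=1$ if $a=1$, and let $u\downarrow a$ otherwise. Lemma \ref{lemG} then yields $\rho^*\le\max\{\rho,\CT(1-a/p')\}$. This is negative, because $\CT$ is convex, $\CT(0)<0$ and $\CT(r)\le\CS(r)<0$. Theorem \ref{thmO} gives $\rho^*\ge\rho$.

It remains to show that $\limsup t^{-1}\log\Theta(t)\le\rho^*$. Let $\bar\mu_0$ be the law of $V+1$. Put $d=d_p(\mu_t,\mu_\infty)$, $B=B_t(1)\le s_t$ and
\[
I(y)=\E[B;\,y\le s_t<2y],\qquad \pi(y)=yf(y).
\]
By \eqref{small} and Markov's inequality, $cs_t\le\sigma_t\le Cs_t$ with conditional probability bounded away from $0$, given the weights. So, on $\{y\le s_t<2y\}$, the conditional law of $\sigma_tS$ dominates $c/y$ times Lebesgue measure on $[-2y,2y]$. Recall that $\sigma_tS$ has law $\mu_\infty$, and that $F_\infty(x)-F_t(x)=\P\{x-B<\sigma_tS\le x\}$. Using also \eqref{freg}, we get
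\begin{equation}\label{I}
I(y)\le Cy\pi(y),\qquad I(y)\le C\int_y^{2y}(F_\infty-F_t)\,dx .
\end{equation}

Let $(W,V)$ be an optimal coupling of $(\mu_t,\mu_\infty)$. By \eqref{freg}, the last integral is at most
\[
\E[|W-V|;\,y/2\le V\le3y]+y\,\P\{|W-V|>y/2\}\le Cd\,\pi(y)^{1/p'}+Cy^{1-p}d^p .
\]
So either $I(y)\le Cd\,\pi(y)^{1/p'}$, or $d^p\ge cI(y)y^{p-1}$. In the second case, the first bound in \eqref{I} gives $d^p\ge cI(y)^p\pi(y)^{1-p}$, which is the same conclusion. That bound and $\pi\le C$ also give $I(y)\pi(y)^{-1/p'}\le Cy$. Thus
\[
I(y)\pi(y)^{-1/p'}\le C\min\{d,y\}.
\]

Sum over $y=2^{-j}$, $j\ge1$, using \eqref{freg}. The contribution of $\{s_t<1\}$ to $\Theta(t)$ is at most $C(1+t)d+Ce^{-t}$. The contribution of $\{s_t\ge1\}$ is at most $C\Gamma_t(1,r)\le C(1+t)e^{\rho t}$. Since $-1<\rho\le\rho^*$, the proof is complete.
\end{proof}

\begin{proof}[Verification of Example \ref{ex3}]
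Here $\CS(z)=\frac12\ell^z+h^z-1$ is decreasing and $h<0.1$, so $\rho=\CS(1)<-0.6$. Moreover $q=0$, $\CT(z)=\frac12\ell^z-1$ and $a=1$. For $p\ge4$ we have $\CT(1/p)\ge\CT(1/4)>-0.56$. Theorem \ref{thmZ} gives $\rho^*\le\CT(1/p)$.

We show that $f$ is bounded, by a standard argument for negative moments (compare \cite{Liu}). The function $\phi(x)=\E e^{-xM}$ tends to $0$ at infinity and satisfies
\[
\phi(x)=\tfrac12\phi(\ell^{1/4}x)+\tfrac12\phi(h^{1/4}x)^2 .
\]
Put $H(x)=x^5\phi(x)$. Since $\frac12\ell^{-5/4}<1$, we have $H(x)\le\max\{H(\ell^{1/4}x),H(h^{1/4}x)\}$ for all large $x$. Hence $H$ is bounded. It follows that $\E M^{-4}<\infty$ and $f\le\|g\|_\infty\E M^{-4}$.

Therefore $\Theta(t)\ge c\,\E[B_t(1)s_t^{-1/p'}]$. Restrict the expectation to the event that every split of a positive weight up to time $t$ is of type $(\ell,0)$. This gives
\[
\Theta(t)\ge c\sum_{n\ge0}e^{-t}\frac{(t/2)^n}{n!}\,\ell^{n/p}=ce^{t\CT(1/p)} .
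\]
By Theorem \ref{thmZ}, $\rho^*=\CT(1/p)$.
\end{proof}

\end{document}
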